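\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,bm}

\begin{document}

\title{Exact Refined Similarity Bounds on the Anomalous Scaling of an
Active Scalar in Homogeneous Turbulent Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Refined similarity of an active scalar, so far a hypothesis supported by
simulations, is studied using the Boussinesq equations themselves. We prove
that, for a locally isotropic temperature field and every order $p>3$, the
exponents $\zeta_p$, $\xi_p$ and $\tau_p$ of the velocity, the temperature
and the entropy transfer rate obey $\zeta_p\le p/2+\xi_{p/2}$ and
$\zeta_p\le 3p/5+\tau_{p/5}$. Hence an entropy cascade requires
$\zeta_5\le3$, and a temperature exponent below its Bolgiano-Obukhov value
forces a velocity exponent below its own. The same inequalities hold in the
shell model for which the hypothesis was proposed. We show that they are
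optimal by constructing multifractal solutions that attain them at all these
orders. We also show that equality cannot be derived in general, since the
shell model has a solution with an active temperature, a constant entropy
flux and $\zeta_p\approx0.57p$.
\end{abstract}
\maketitle

Kolmogorov's theory of 1941~(K41)~\cite{K41} fixes the inertial-range scaling
of a turbulent velocity field by dimensional analysis. The measured exponents
depart from the K41 values, and relating this anomalous scaling to the
equations of motion is a long-standing problem. Refined similarity ties the
anomaly to the fluctuations of one quantity. This is the locally averaged
energy dissipation rate in the version of Kolmogorov~\cite{K62} and the local
energy transfer rate in that of Kraichnan~\cite{Kraichnan}.
Eyink~\cite{Eyink95} showed that one side of Kraichnan's relation is a
theorem, and obtained corresponding inequalities for a passive
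scalar~\cite{Eyink96} (see~\cite{Drivas} for a recent review).

Much less is known for an active scalar such as the temperature in turbulent
convection. When buoyancy dominates, a cascade of entropy, or temperature
variance, is expected to give Bolgiano-Obukhov (BO)
scaling~\cite{BO,Lvov}. The exponents of the $p$th-order velocity and
temperature structure functions are then $\zeta_p=3p/5$ and $\xi_p=p/5$.
Ching and Cheng~\cite{CC} proposed that the corrections to these values are
set by the exponents $\tau_p$ of the moments of the entropy transfer rate:
\begin{equation}
\zeta_p=3p/5+\tau_{p/5}\ ;\qquad \xi_p=p/5+\tau_{2p/5}
\label{RSH}
\end{equation}
They found good agreement in simulations of Brandenburg's shell
model~\cite{Brandenburg}, and further numerical tests followed~\cite{CGL}.
Equation~(\ref{RSH}) has nevertheless remained a hypothesis. Recent
perturbative calculations of anomalous exponents concern stochastic shell
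models without buoyancy~\cite{Mailybaev}. The criterion of Ref.~\cite{MNY}
for entropy conservation in Boussinesq flows rests, like the inequalities of
Ref.~\cite{Eyink96}, on the scalar equation alone. That equation cannot
single out the exponent $3/5$, because a passive scalar can be dissipated
anomalously by a velocity of any H\"older exponent below one~\cite{CCS}.

Homogeneous convection in a periodic box, in two or three dimensions, is
governed by~\cite{Orszag}
\begin{eqnarray}
\partial_t{\vec u}+{\vec u}\cdot{\vec\nabla}{\vec u}
&=&-{\vec\nabla}P+\nu\nabla^2{\vec u}-\gamma{\vec u}+\alpha g\theta{\hat z}
\label{ueq}\\
\partial_t\theta+{\vec u}\cdot{\vec\nabla}\theta
&=&\kappa\nabla^2\theta+\beta u_z
\label{teq}
\end{eqnarray}
with ${\vec\nabla}\cdot{\vec u}=0$. Here $\theta$ is the temperature measured
from a profile of gradient $-\beta$, $P$ is the kinematic pressure,
$\alpha g>0$ is the buoyancy parameter, and $\nu,\kappa,\gamma\ge0$ are the
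viscosity, the diffusivity and an optional drag coefficient.
In this Letter, we prove one side of the velocity relation in Eq.~(\ref{RSH})
from Eqs.~(\ref{ueq}) and (\ref{teq}), at all orders $p>3$, and show that the
temperature relation is a consequence of the velocity relation. The
key is that a temperature difference cannot persist for a free-fall time
without producing a velocity difference. We then show by exact solutions that
our inequalities cannot be tightened, and that the opposite side of the
velocity relation can fail.

Let $\langle\ldots\rangle$ be the average over the box, over a time interval
$[0,t_0]$ and, if desired, over an ensemble, and let
$\|X\|_q=\langle|X|^q\rangle^{1/q}$. Write
$\delta_{\vec r}f=f({\vec x}+{\vec r})-f({\vec x})$. For a given order $p$ and
scale $\ell$, define
\begin{equation}
U\equiv\sup_{r\le\ell}\|\delta_{\vec r}{\vec u}\|_p\ ;\qquad
\Theta\equiv\sup_{r\le\ell}\|\delta_{\vec r}\theta\|_{p/2}
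\end{equation}
Let $\bar f$ be the convolution of $f$ with
$G_\ell({\vec r})=\ell^{-d}G({\vec r}/\ell)$, where $d$ is the dimension and
$G\ge0$ is smooth, radial, normalized and supported in the unit ball. With
$\sigma(f,f')\equiv\overline{ff'}-\bar f\,\overline{f'}$, the local entropy
transfer rate is~\cite{Eyink96}
\begin{equation}
F_\ell\equiv-{\vec\nabla}\bar\theta\cdot\sigma({\vec u},\theta)
\end{equation}
The effects of dissipation, drag, mean gradient and finite observation time
are collected in the velocity
\begin{equation}
V\equiv U+\frac{\nu+\kappa}{\ell}
+\ell\Big(\gamma+\sqrt{\alpha g|\beta|}+\frac1{t_0}\Big)
\label{V}
\end{equation}
The inertial range consists of the scales at which $V$ is comparable with
$U$. We also need the aspect ratio of the temperature structures, since a
horizontally layered fluid can stay at rest however rough its temperature is.
Let $\Lambda\ge1$ be any number such that
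\begin{equation}
\|\delta_{\vec r}\theta\|_{p/2}\ge3\Theta\quad
\mbox{for some horizontal ${\vec r}$, $r\le\Lambda\ell$}
\label{Lambda}
\end{equation}

Our main result is that, for every smooth solution, every $\ell$ and every
$p>3$,
\begin{eqnarray}
\alpha g\,\Theta&\le&C\Lambda^2\,V^2/\ell
\label{main1}\\
(\alpha g)^2\|F_\ell\|_{p/5}&\le&C\Lambda^4\,V^5/\ell^3
\label{main2}
\end{eqnarray}
Here and below, $C$ denotes constants that depend only on $p$ and $G$. No
stationarity or closure is assumed.

To pass to exponents, let $U^p\sim\ell^{\zeta_p}$,
$\Theta^{p/2}\sim\ell^{\xi_{p/2}}$ and
$\langle|F_\ell|^q\rangle\sim\ell^{\tau_q}$. By $X\sim\ell^y$ we mean that
$\ln X/\ln\ell\to y$ as $\ell\to0$ within an inertial range that extends down
from a fixed outer scale. We call the temperature locally isotropic at order
$p/2$ if $\xi_{p/2}>0$ and the horizontal increments have this same exponent.
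Then Eq.~(\ref{Lambda}) holds at small $\ell$ with $\Lambda=\ell^{-\delta}$
for any $\delta>0$, so that
\begin{equation}
\zeta_p\le p/2+\xi_{p/2}\ ;\qquad \zeta_p\le3p/5+\tau_{p/5}
\label{exps}
\end{equation}
If the horizontal exponent is instead $\xi_{p/2}/(1-\varrho)$ with
$0<\varrho<1$, we can take $\Lambda=\ell^{-\varrho-\delta}$. The right-hand
sides then increase by $p\varrho$ and $4p\varrho/5$ respectively.

We begin the proof with an inequality for functions of time, which is a
variant of the pointwise interpolation inequalities of Ref.~\cite{MS}.
Suppose that on $[0,t_0]$
\begin{equation}
\dot\Omega=B+N\ ;\qquad \dot B=K
\label{pair}
\end{equation}
Let $Mf(t)$ be the supremum of the averages of $|f|$ over subintervals
containing $t$. For $T\le t_0/2$ there is a subinterval $[t_1,t_1+T]$ having
$t$ as an endpoint. On it, the weight $w(t')=6(t'-t_1)(t_1+T-t')/T^3$ has unit
integral, vanishes at both ends, and obeys $w\le3/(2T)$ and
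$|\dot w|\le6/T^2$. Integrating by parts gives
$\int wB=-\int\dot w\Omega-\int wN$, while
$|B(t)-\int wB|\le\int|K|\le T\,MK$. Thus
\[
|B|\le\tfrac32MN+6M\Omega/T+T\,MK
\]
Taking $T$ to be the smaller of $t_0/2$ and $(6M\Omega/MK)^{1/2}$, we get
\begin{equation}
|B|\le\tfrac32MN+5(M\Omega\,MK)^{1/2}+12M\Omega/t_0
\label{point}
\end{equation}
The Hardy-Littlewood theorem~\cite{Stein} states that
$\|Mf\|_q\le C_q\|f\|_q$ for $q>1$. We use it with $q=p$, $p/2$ and $p/3$,
which is where $p>3$ is needed. H\"older's inequality with $4/p=1/p+3/p$ then
gives
\begin{equation}
\|B\|_{\frac p2}\le C\Big[\|N\|_{\frac p2}
+\big(\|\Omega\|_p\|K\|_{\frac p3}\big)^{\frac12}
+\frac{\|\Omega\|_p}{t_0}\Big]
\label{interp}
\end{equation}

We apply Eq.~(\ref{interp}) along the trajectories of the filtered velocity
$\bar u$. This removes sweeping, as in Isett's study of the Euler
equations~\cite{Isett}. Let $D=\partial_t+\bar u\cdot{\vec\nabla}$. The curl
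of the filtered Eq.~(\ref{ueq}) and the gradient of the filtered
Eq.~(\ref{teq}) give $D\Omega=B+N$ and $DB=K$, with
\begin{eqnarray}
\Omega&=&{\vec\nabla}\times\bar u\ ;\qquad
B=\alpha g{\vec\nabla}\bar\theta\times{\hat z}\nonumber\\
N&=&\Omega\cdot{\vec\nabla}\bar u
-{\vec\nabla}\times{\vec\nabla}\cdot\sigma({\vec u},{\vec u})
+\nu\nabla^2\Omega-\gamma\Omega\nonumber\\
K&=&\alpha g\big[-\partial_i\bar\theta\,{\vec\nabla}\bar u_i
-{\vec\nabla}{\vec\nabla}\cdot\sigma({\vec u},\theta)\nonumber\\
&&\qquad+\,\kappa\nabla^2{\vec\nabla}\bar\theta
+\beta{\vec\nabla}\bar u_z\big]\times{\hat z}
\label{filtered}
\end{eqnarray}
The pressure has dropped out, and $|B|=\alpha g|{\vec\nabla}_h\bar\theta|$,
where ${\vec\nabla}_h$ is the horizontal gradient. The flow of $\bar u$
preserves volume, so averages over trajectories and time equal
$\langle\ldots\rangle$. Hence Eq.~(\ref{interp}) holds for these fields.

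The terms in Eq.~(\ref{filtered}) are estimated in the standard
way~\cite{CET,Eyink95}. A derivative of $\bar f$ is an integral of
$\delta_{\vec r}f$ against a derivative of $G_\ell$. Similarly,
$\sigma(f,f')({\vec x})$ is the integral of
$\frac12[f({\vec y})-f({\vec y}\,')][f'({\vec y})-f'({\vec y}\,')]$ against
$G_\ell({\vec y}-{\vec x})G_\ell({\vec y}\,'-{\vec x})$, so its derivatives
act only on the kernels. By the inequalities of Minkowski and H\"older, each
derivative contributes a factor $C/\ell$, each velocity a factor $U$ and each
temperature a factor $\Theta$. Since $\|\cdot\|_q$ increases with $q$,
Eq.~(\ref{V}) gives
\begin{eqnarray}
\|\Omega\|_p&\le&CV/\ell\ ;\qquad \|N\|_{p/2}\le CV^2/\ell^2\nonumber\\
\|K\|_{p/3}&\le&C(\alpha g\Theta V/\ell^2+V^3/\ell^3)\nonumber\\
\|F_\ell\|_{p/5}&\le&\|{\vec\nabla}\bar\theta\|_{p/2}
\|\sigma({\vec u},\theta)\|_{p/3}\le CU\Theta^2/\ell
\label{est}
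\end{eqnarray}
The last line is the passive-scalar bound of Ref.~\cite{Eyink96}. Put
$X=\alpha g\Theta$ and $Y=V^2/\ell$. Using also $1/t_0\le V/\ell$, we obtain
from Eq.~(\ref{interp})
\begin{equation}
\alpha g\,\ell\,\|{\vec\nabla}_h\bar\theta\|_{p/2}\le C\big(Y+\sqrt{XY}\big)
\label{hgrad}
\end{equation}
For the horizontal ${\vec r}$ of Eq.~(\ref{Lambda}),
\begin{eqnarray*}
3\Theta&\le&\|\delta_{\vec r}\bar\theta\|_{p/2}+2\|\theta-\bar\theta\|_{p/2}\\
&\le&\Lambda\ell\,\|{\vec\nabla}_h\bar\theta\|_{p/2}+2\Theta
\end{eqnarray*}
Therefore $X\le C\Lambda(Y+\sqrt{XY})\le X/2+(C\Lambda+C^2\Lambda^2/2)Y$,
which is Eq.~(\ref{main1}). Substituting it in the last line of
Eq.~(\ref{est}) gives Eq.~(\ref{main2}). Only the filtered equations were
used, so both results also hold for bounded weak solutions.

The same bound holds for Kolmogorov's version of refined similarity, whose
extension to convection was raised as a question in Ref.~\cite{CC}. Let
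$\chi_\ell$ be the average of $\kappa\overline{|{\vec\nabla}\theta|^2}$ along
a trajectory of $\bar u$ over $[t,t+T]$, where $\ell/(2V)\le T\le t_0/2$ and
$t\le t_0-T$. Subtracting the budget of $\bar\theta^2/2$ from that of
$\overline{\theta^2}/2$, we get for $s=\sigma(\theta,\theta)/2$
\begin{eqnarray}
\kappa\overline{|{\vec\nabla}\theta|^2}&=&F_\ell-Ds
-\tfrac12{\vec\nabla}\cdot\sigma_3+\kappa|{\vec\nabla}\bar\theta|^2\nonumber\\
&&+\,\kappa\nabla^2s+\beta\sigma(u_z,\theta)
\end{eqnarray}
Here $\sigma_3$ is the average of
$[{\vec u}({\vec y})-\bar u({\vec x})][\theta({\vec y})-\bar\theta({\vec x})]^2$
with weight $G_\ell({\vec y}-{\vec x})$. It is again an integral of increments
against kernels, so $\|{\vec\nabla}\sigma_3\|_{p/5}\le CU\Theta^2/\ell$ for
$p\ge5$. The average of $Ds$ is a difference of two values of $s$ divided by
$T$, and its norm is at most $C\Theta^2/T$. Minkowski's inequality thus gives
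\[
\|\chi_\ell\|_{p/5}\le C\big[V\Theta^2/\ell+V^3\Theta/(\alpha g\ell^2)\big]
\]
By Eq.~(\ref{main1}), Eq.~(\ref{main2}) holds for $p\ge5$ with $\chi_\ell$ in
place of $F_\ell$. In a stationary state $\langle\chi_\ell\rangle$ is the mean
thermal dissipation rate $\chi$, and $p=5$ gives
\begin{equation}
V^5\ge C^{-1}\Lambda^{-4}(\alpha g)^2\chi\,\ell^3
\label{fifth}
\end{equation}
A locally isotropic cascade in which $\chi$ stays bounded away from zero
therefore has $\zeta_5\le3$. This is the convective counterpart of the bound
$\zeta_3\le1$ for an energy cascade.

In the shell model no isotropy assumption is needed. With $k_n=2^n$, the
model reads~\cite{Brandenburg}
\begin{eqnarray}
\dot u_n&=&k_nu_{n-1}(au_{n-1}+bu_n)-\nu k_n^2u_n\nonumber\\
&&-\,k_{n+1}u_{n+1}(au_n+bu_{n+1})+\alpha g\theta_n
\label{un}\\
\dot\theta_n&=&w_n\theta_{n-1}-w_{n+1}\theta_{n+1}-\kappa k_n^2\theta_n+\beta u_n
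\label{tn}
\end{eqnarray}
where $w_n=k_n({\tilde a}u_{n-1}+{\tilde b}u_n)$. The entropy transfer rate is
$F_n=w_n\theta_{n-1}\theta_n$. We allow any forcing or drag in the shell
$n=0$. Let $U_n$ and $\Theta_n$ be the maxima of $\|u_m\|_p$ and
$\|\theta_m\|_{p/2}$ over $|m-n|\le1$, and define $V_n$ and the exponents as
before with $\ell=1/k_n$. For $n\ge1$, Eqs.~(\ref{un}) and (\ref{tn}) have the
form of Eq.~(\ref{pair}) with $\Omega=k_nu_n$ and $B=\alpha gk_n\theta_n$.
H\"older's inequality gives the bounds of Eq.~(\ref{est}), with $C$ now
depending on the couplings. Hence
\begin{equation}
\alpha g\|\theta_n\|_{p/2}\le C\big[k_nV_n^2+(\alpha g\Theta_nk_nV_n^2)^{1/2}\big]
\end{equation}
Take the maximum over three adjacent shells. If $\Theta_n\sim k_n^{-y}$ and
$k_nV_n^2\sim k_n^{-y'}$, we find $y\ge\min[y',(y+y')/2]$, that is, $y\ge y'$.
Together with $\|F_n\|_{p/5}\le Ck_nU_n\Theta_n^2$, this proves
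Eq.~(\ref{exps}) for all values of the couplings.

Two consequences follow, in the shell model and in locally isotropic flows
alike. First, the two relations in Eq.~(\ref{RSH}) are not independent. The
quantities
\begin{eqnarray*}
\Delta_1&=&p/2+\xi_{p/2}-\zeta_p\\
\Delta_2&=&\tau_{p/5}-(\zeta_p+4\xi_{p/2}-p)/5
\end{eqnarray*}
are nonnegative by Eqs.~(\ref{exps}) and (\ref{est}). They measure the decay
with scale of the Richardson number $\alpha g\Theta\ell/U^2$ and of the
transfer efficiency $\ell\|F_\ell\|_{p/5}/(U\Theta^2)$. Since
\begin{equation}
3p/5+\tau_{p/5}-\zeta_p=\tfrac45\Delta_1+\Delta_2
\label{deficit}
\end{equation}
the velocity relation holds at order $p$ if and only if neither ratio decays
as a power of $\ell$. In that case $\xi_{p/2}=\zeta_p-p/2=p/10+\tau_{p/5}$,
which is the temperature relation at order $p/2$.

Second, the velocity inherits the anomaly of the temperature. If $\xi_q<q/5$
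for some $q>3/2$, then Eq.~(\ref{exps}) gives $\zeta_{2q}<6q/5$. Simulations
of two-dimensional convection have been interpreted as showing a self-similar
velocity with $\zeta_p=3p/5$ together with temperature exponents that saturate
near $0.8$~\cite{Celani}. In two-dimensional Rayleigh-Taylor turbulence the
velocity corrections were found to be very small, if present~\cite{Biferale}.
With local isotropy, saturation at $0.8$ implies $\zeta_p\le p/2+0.8$, which
is below $3p/5$ for $p>8$. BO scaling of the velocity may thus be accurate at
low orders, but it cannot hold at all orders in such a flow.

Next, we show that both inequalities in Eq.~(\ref{exps}) are attained, at all
orders $p>3$ at once, by steady solutions of Eqs.~(\ref{ueq}) and (\ref{teq})
with $\nu=\kappa=\gamma=\beta=0$. The building block is Gerstner's
wave~\cite{Gerstner}, cut off along its isobars by the device of
Gavrilov~\cite{Gavrilov}. Constantin, La and Vicol~\cite{CLV} applied that
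device to the Boussinesq equations, and also superposed rescaled Euler
solutions with disjoint supports. Introduce coordinates $\varphi$ and $\eta$
in a vertical plane by
\[
{\vec X}=(x,z)=(\varphi+e^\eta\sin\varphi,\ \eta-e^\eta\cos\varphi)
\]
For $\eta\le-1$ this map is the identity plus a contraction, so it is
one-to-one. Its Jacobian is $J=1-e^{2\eta}$. Take a smooth $A(\eta)\not\equiv0$
supported in $[-2,-1]$ and set
\begin{equation}
{\vec u}=A\,\partial_\varphi{\vec X}\ ;\quad \alpha g\theta=-A^2\ ;\quad
dP/d\eta=-A^2J
\label{jet}
\end{equation}
As $A$ and $J$ do not depend on $\varphi$, we have
${\vec\nabla}\cdot{\vec u}={\vec u}\cdot{\vec\nabla}\theta=0$. The momentum
equation becomes $A^2(\partial_\varphi^2{\vec X}+{\hat z})=-{\vec\nabla}P$. It
holds because $\partial_\varphi^2{\vec X}+{\hat z}$ has scalar product $0$ with
$\partial_\varphi{\vec X}$ and $J$ with $\partial_\eta{\vec X}$. This solution
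is a wavy jet of period $2\pi$ in $x$. It lies in the slab $-3<z<0$, more than
$1/2$ away from both faces. Taylor expansion gives
$F_\ell=\frac m2\ell^2{\vec u}\cdot{\vec\nabla}|{\vec\nabla}\theta|^2+o(\ell^2)$,
with $m=\int Gx^2>0$. Since
$|{\vec\nabla}\eta|^2=(1+2e^\eta\cos\varphi+e^{2\eta})/J^2$ varies with
$\varphi$, $F_\ell\not\equiv0$ for all small $\ell$.

Multiplying lengths by $\lambda$, velocities by $\lambda^h$ and temperatures by
$\lambda^{2h-1}$ gives another solution. Choose any sequence of pairs
$(h_i,c_i)$ with $0.51\le h_i\le2/3$ and $0<c_i<1$. For each $i$ and each
$\lambda=2^{-j}$, $j\ge0$, take $\lfloor\epsilon_i\lambda^{c_i-1}\rfloor$ jets
of size $\lambda$ and exponent $h_i$. For small enough summable
$\epsilon_i>0$, all their slabs can be stacked without overlap in a box of
side $2\pi$. The pressure of each jet is constant on either side of it, so the
sum is a bounded weak solution, and each finite partial sum is a smooth one.
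Subtracting the mean of $\theta$ makes $P$ periodic and changes no increments.
We claim that, for $p>3$,
\begin{equation}
\zeta_p=\inf_i(ph_i+c_i)=\frac p2+\xi_{p/2}=\frac{3p}5+\tau_{p/5}
\label{stack}
\end{equation}
Call the infimum $Z$. The jets labeled $(i,\lambda)$ fill a volume fraction of
at most $C\epsilon_i\lambda^{c_i}$, and any increment involves at most two
jets. With constants that may now depend on the solution,
\[
U^p\le C\sum_\lambda\lambda^Z\min(1,\ell/\lambda)^p\le C\ell^Z
\]
because $0<Z<p$. In the same way $\Theta^{p/2}\le C\ell^{Z-p/2}$, because
$0<Z-p/2<p/2$. Equation~(\ref{est}) then gives
$\langle|F_\ell|^{p/5}\rangle\le C\ell^{Z-3p/5}$. For the reverse bounds, fix
$i$ and a small $\delta$, and choose $\lambda$ with
$\delta/2\le\ell/\lambda\le\delta$. On the jets $(i,\lambda)$, neither the
horizontal increments nor $F_\ell$ is affected by any other jet. These jets
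alone contribute, as $\ell\to0$, at least a constant times
$\ell^{ph_i+c_i}$, $\ell^{ph_i+c_i-p/2}$ and $\ell^{ph_i+c_i-3p/5}$ to the
three moments. Taking the infimum over $i$ proves Eq.~(\ref{stack}), and it
also proves local isotropy.

In particular, the She-Leveque form~\cite{SL} proposed in Ref.~\cite{CC},
$\zeta_p=13p/25+1-(3/5)^{p/5}$, is the infimum of its tangent lines at
rational $p>0$. Their slopes lie in $(0.52,0.63)$ and their intercepts in
$(0,1)$. For $p>3$, this spectrum and the accompanying $\xi_{p/2}$ and
$\tau_{p/5}$ are thus realized exactly by a solution of the inviscid
Boussinesq equations.

Finally, we ask whether equality must hold once the temperature is active and
carries a nonzero flux. It need not, even for the couplings simulated in
Ref.~\cite{CC}, namely $a=0.01$ and $b={\tilde a}={\tilde b}=\alpha g=1$.
Consider steady solutions of the inertial-range equations, that is,
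Eqs.~(\ref{un}) and (\ref{tn}) for all $n\ge1$ with $\nu=\kappa=\beta=0$. The
shell $n=0$ is held fixed by the forcing. In terms of $x_n=u_n/u_{n-1}>0$ and
$y_n=\theta_n/(k_nu_n^2)$, the equations become
\begin{eqnarray}
2x_{n+1}(a+x_{n+1})&=&y_n+(a+x_n)/x_n^2
\label{map1}\\
y_{n+1}&=&\frac{(1+x_n)\,y_{n-1}}{8x_n^3x_{n+1}^2(1+x_{n+1})}
\label{map2}
\end{eqnarray}
They define a local diffeomorphism taking $(x_n,y_{n-1},y_n)$ to
$(x_{n+1},y_n,y_{n+1})$. It has an orbit of period two, with $(x_n,y_n)=(x,0)$
for odd $n$ and $(x',y_*)$ for even $n$, provided that
\begin{equation}
2x'(a+x')=\frac{a+x}{x^2}\ ;\quad 8x^3x'^2(1+x')=1+x
\label{cycle}
\end{equation}
and $y_*=2x(a+x)-(a+x')/x'^2$. The first equation makes $x$ a decreasing
function of $x'$, with $x=0.40483$ at $x'=1.12$ and $x=0.39789$ at $x'=1.13$.
At these two points, the left side of the second equation minus its right side
is $0.007$ and $-0.027$. A root therefore lies between them, with $y_*<-0.5$
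and $0.445<xx'<0.458$. Writing $xx'=2^{-2h_*}$, we have
\begin{equation}
0.56<h_*<0.59
\end{equation}

This orbit carries no entropy flux, but nearby orbits do. Over two steps
starting from an odd $n$, Eq.~(\ref{map2}) multiplies $y_n$ by a smooth
positive factor. By Eq.~(\ref{cycle}), its value on the periodic orbit is
\begin{equation}
\mu=\frac{1+x'}{8x'^3x^2(1+x)}=\frac1{64(xx')^5}=2^{10h_*-6}<1
\end{equation}
Thus $(0,0,1)$ is a left eigenvector, with eigenvalue $\mu$, of the linearized
two-step map. It annihilates the generalized eigenspaces of all other
eigenvalues, so it cannot also annihilate the stable subspace, which belongs
to the eigenvalues of modulus below one. By the stable manifold
theorem~\cite{Shub}, which does not require hyperbolicity, there is an
invariant manifold tangent to this subspace on which orbits converge
exponentially. It therefore contains an orbit with $y_n>0$ for odd $n$ and
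$y_n<0$ for even $n$. Along this orbit, $|u_n|k_n^{h_*}$ is bounded above and
below by positive constants.

Take $u_0<0$. Multiplying Eq.~(\ref{tn}) by $\theta_n$ shows that $F_n$ is
independent of $n$. It is positive because $w_n$ and $\theta_{n-1}\theta_n$ are
both negative, and it can be given any positive value by rescaling $u_0$. The
energy flux $k_n(au_{n-1}+u_n)u_{n-1}u_n$ is directed to large scales. On even
shells, the buoyancy work $u_n\theta_n=y_nk_nu_n^3$ is positive and of the same
order as this flux, so the temperature is active. Yet
\begin{equation}
\tau_p=0\ ;\quad \zeta_p=h_*p\ ;\quad \xi_p=(2h_*-1)p
\end{equation}
in violation of both relations in Eq.~(\ref{RSH}). Here $\Delta_1=0$ but
$\Delta_2>0$. The transfer rate does not fluctuate, so conditioning on it does
not restore BO scaling either.

We have derived from the equations of motion a one-sided form of refined
similarity for an active scalar, for both the entropy transfer rate and the
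local thermal dissipation rate. It holds in Boussinesq convection as well as
in the shell model. It makes the BO exponent $3/5$ an upper limit on
$\zeta_5/5$ in a locally isotropic entropy cascade, and it transmits anomalous
scaling from the temperature to the velocity. Exact solutions show that
Eq.~(\ref{exps}) is optimal, and that the equality in Eq.~(\ref{RSH}) does not
follow from the dynamics of an active scalar alone.

We should stress what is not proved. Our bounds do not cover $p\le3$, and they
neither determine $\tau_p$ nor show that a turbulent temperature field is
intermittent. For the Boussinesq equations, local isotropy is an assumption,
although it can be tested by measuring $\Lambda$. The stacked jets carry no
mean flux, and we make no claim about the stability of either family of
solutions. They therefore do not conflict with the chaotic states simulated in
Ref.~\cite{CC}. By Eq.~(\ref{deficit}), explaining the equality observed there
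amounts to showing that such states keep both the Richardson number and the
transfer efficiency from decaying as a power of the scale.

\end{document}
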